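\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DC}{\mathcal{D}^{\mathrm{C}}}
\newcommand{\DR}{\mathcal{D}^{\mathrm{R}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}

\title{\sc A Darboux theorem for $k$-contact manifolds\\
in the optimal range of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

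\begin{document}
\maketitle

\begin{abstract}
\noindent
The $k$-contact Darboux theorem applies to polarized manifolds of dimension $n(k+1)+k$.
We replace the polarization by the necessary pointwise condition
$(\lambda_\alpha\d\eta^\alpha)^{n+1}=0$, and prove that the normal form
$\eta^\alpha=\d s^\alpha-p^\alpha_i\d q^i$, $1\le i\le n$, exists around every point whenever
the dimension is at least $n(k+1)+3$. The momenta satisfy one relation for each missing dimension.
This threshold is optimal for all $n\ge1$ and $k\ge2$.
In all lower dimensions, for $k\ge3$, we bound the number of additional variables $q^i$ that are
needed on a dense open set. The bound is linear in the missing dimension, which is the correct order
of growth. The proofs apply to arbitrary Pfaffian systems and extend Bryant's normal form theorem.
\end{abstract}

\noindent\textbf{MSC\,2020 codes:} 53C15, 53D10, 58A17, 58A30, 70S05

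\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

The notion of $k$-contact structure was introduced by Gaset, Gr\`acia, Mu\~noz-Lecanda, Rivas and
Rom\'an-Roy \cite{GGMRR} as a setting for Hamiltonian field theories with dissipation.
Such a structure consists of $k$ differential 1-forms $\eta^\alpha$, and the field equations take
their familiar shape in coordinates where
\begin{equation}\label{normal}
\eta^\alpha=\d s^\alpha-\sum_{i=1}^n p^\alpha_i\,\d q^i\,.
\end{equation}
The Darboux theorem of \cite[Theorem 3.10]{GGMRR} provides these coordinates under two hypotheses:
the manifold has dimension exactly $n(k+1)+k$, and the contact distribution contains an integrable
subdistribution of rank $nk$, called a polarization.
It is the counterpart of Awane's theorem for $k$-symplectic manifolds \cite{Aw}; see also \cite{GLRR}.

De Lucas, Rivas and Sobczak \cite{LRS} have extended this theorem to polarized $k$-contact
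distributions, and de Lucas \cite{Lu} to polarizations modelled on higher-order jet bundles.
It is also known that the hypothesis on the polarization can be relaxed when $k\geq3$.
In the polysymplectic setting, Forger and Gomes \cite{FG} showed that an isotropic distribution of rank $nk$ is
then automatically integrable. The closest result to ours is older.
Bryant's normal form theorem (\cite{Br}, \cite[Chapter II, \S4]{BCG}) says that a Pfaffian system of rank
$k\ge3$, Engel half-rank $n$ and class $n(k+1)+k$ is locally the contact system of $J^1(\R^n,\R^k)$.
All these first-order results concern the largest dimension compatible with $n$ and~$k$.

The aim of this paper is to treat the remaining dimensions.
Our only hypothesis is that $(\lambda_\alpha\d\eta^\alpha)^{n+1}=0$ for all $\lambda\in\R^k$, which
follows from \eqref{normal} and is satisfied by every $k$-contact manifold for some~$n$.
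Under it, the \emph{defect}
$$
c=n(k+1)+k-\dim M
$$
is nonnegative. We prove that, if $c\le k-3$, then \eqref{normal} holds around every point, with $c$ of
the momenta being functions of the other variables. In particular a polarization exists, and it is unique.
For $k\ge2$ the conclusion fails for every larger admissible value of~$c$, apart from the trivial case
$\dim M=k+2$. This determines exactly the dimensions in which the Darboux theorem is true.

Beyond this threshold more than $n$ variables $q^i$ may be needed.
For $k\ge3$ and any value of~$c$, we show that $n+5\lfloor c/(k-2)\rfloor$ of them suffice on a dense open set,
whereas $n+\frac12\lfloor c/(k-2)\rfloor$ can be necessary if $c\le(k-2)n$.
A second estimate is asymptotically sharp when $k$ is large and $c$ is fixed in proportion to~$k$.
These results suggest the bound $n+\lfloor c/(k-2)\rfloor$, but we show that it is false.
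We do not determine the best constant.

The method is to study the kernels of several generic combinations of the forms $\d\eta^\alpha$.
Sums of such kernels describe the polarization in \cite{FG}.
Here no polarization is given, and we construct one from the intersections of the kernels.

Section~\ref{prel} fixes the notions that we need.
Section~\ref{sub} constructs large integrable subdistributions of an arbitrary distribution,
and Section~\ref{darboux} deduces the Darboux theorems.
The examples that show their sharpness are collected in Section~\ref{examples}.

We work in the $C^\infty$ category and use the summation convention.
Distributions have constant rank, and the corank of a subdistribution of $\D$ is measured inside~$\D$.

\section{Preliminaries}\label{prel}

\subsection{$k$-contact manifolds and Darboux charts}

\begin{dfn}[\cite{GGMRR}]
A \textbf{$k$-contact structure} on a manifold $M$ is a family of pointwise independent 1-forms
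$\eta^1,\dots,\eta^k$ such that $\Tan M=\DC\oplus\DR$, where
$\DC=\bigcap_\alpha\ker\eta^\alpha$ is the \textbf{contact distribution} and
$\DR=\bigcap_\alpha\ker\d\eta^\alpha$ is the \textbf{Reeb distribution}.
\end{dfn}

We write $m=\dim M$. By \cite[\S3.1]{GGMRR}, around every point there are \emph{adapted coordinates}
$(x^I,s^\alpha)$ in which
\begin{equation}\label{adapted}
\eta^\alpha=\d s^\alpha-\theta^\alpha\,,\qquad \theta^\alpha=f^\alpha_I(x)\,\d x^I\,,\qquad
\DR=\langle\partial/\partial s^\alpha\rangle\,.
\end{equation}
The \emph{canonical model} is $(\oplus^k\Tan^*Q)\times\R^k$ with the forms \eqref{normal}, where $n=\dim Q$.

\begin{dfn}
A \textbf{Darboux chart of order $\nu$} is a chart $(q^i,y^b,s^\alpha)$, with $1\le i\le\nu$ and
$1\le b\le m-k-\nu$, in which
$$
\eta^\alpha=\d s^\alpha-p^\alpha_i(q,y)\,\d q^i\,.
$$
\end{dfn}

\begin{obs}\label{immersion}
In a Darboux chart, a vector annihilated by all the $\d q^i$, $\d p^\alpha_i$ and $\d s^\alpha$ lies in
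$\DC\cap\DR=\{0\}$. Hence $(q^i,p^\alpha_i,s^\alpha)$ is an immersion into the canonical model with
$Q=\R^\nu$, and locally the $y^b$ can be chosen among the $p^\alpha_i$.
If $m=\nu(k+1)+k$, then $(q^i,p^\alpha_i,s^\alpha)$ are Darboux coordinates in the usual sense.
\end{obs}

\subsection{Levi forms}

Let $\D\subset\Tan M$ be a distribution of corank $k\ge1$, with annihilator $\D^\circ\subset\Tan^*M$.

\begin{dfn}
The \textbf{Levi form} of $\xi\in\D^\circ_x$ is the 2-form $\omega_\xi=\d\lambda|_{\D_x}$, where $\lambda$ is any
local section of $\D^\circ$ with $\lambda(x)=\xi$. Equivalently, $\omega_\xi(u,v)=-\xi([u,v])$ for sections
$u,v$ of~$\D$. The \textbf{Engel half-rank} of $\D$ at $x$ is $n(x)=\frac12\max_\xi\rk\omega_\xi$.
\end{dfn}

We denote by $\widehat\omega_\xi\colon\D_x\to\D_x^*$ the map $v\mapsto i(v)\omega_\xi$ and by $K_\xi$ its kernel,
so that $\im\widehat\omega_\xi$ is the annihilator of $K_\xi$ in $\D_x^*$.
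The elements of $\bigcap_\xi K_\xi$ are the \emph{Cauchy characteristics} at~$x$.
A subspace of $\D_x$ is \emph{isotropic} if all the Levi forms vanish on it.
Integrable subdistributions are isotropic, and therefore have corank at least $n(x)$.

The Levi forms of $\DC$ are the restrictions of the forms $\lambda_\alpha\d\eta^\alpha$, $\lambda\in\R^k$.
The restriction does not change their rank, and there are no nonzero Cauchy characteristics.
By the Engel half-rank of a $k$-contact manifold we mean that of~$\DC$.

We shall also use the following lemma, which goes back to Flanders \cite{Fl}.

\begin{lem}\label{flanders}
Let $S$ be an element of maximal rank in a vector space of linear maps between two finite-dimensional real vector
spaces. Then $S'(\ker S)\subset\im S$ for every other element $S'$.
\end{lem}
\begin{proof}
Let $Su_1,\dots,Su_r$ be a basis of $\im S$, and suppose that $Sv=0$ and $S'v\notin\im S$.
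For small $t\ne0$ the vectors $(S+tS')u_i$ and $(S+tS')v=tS'v$ are independent, so that $\rk(S+tS')>r$.
This contradicts the choice of~$S$.
\end{proof}

\section{Integrable subdistributions}\label{sub}

In this section $\D$ is an arbitrary distribution of corank $k\ge1$.

\subsection{Characters and defect}

For $1\le j\le k$, let $\rho_j(x)$ be the largest codimension in $\D_x$ of an intersection
$K_{\xi_1}\cap\dots\cap K_{\xi_j}$. Thus $\rho_1=2n$, and $\rho_k$ is the codimension of the space of Cauchy
characteristics. By analogy with the Cartan characters of a tableau we introduce:

\begin{dfn}
The \textbf{characters} and the \textbf{defect} of $\D$ are the functions
$$
a_j=\rho_{j+1}-\rho_j\quad(1\le j\le k-1)\,,\qquad c=(k+1)n-\rho_k\,.
$$
A family $\xi_1,\dots,\xi_l\in\D_x^\circ$, with $l\le k$, is \textbf{generic} if $\bigcap_{i\in I}K_{\xi_i}$ has
codimension $\rho_{|I|}(x)$ for every nonempty $I\subset\{1,\dots,l\}$.
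\end{dfn}

Generic families exist, since they are defined by finitely many nonempty Zariski open conditions.
The functions $\rho_j$ are bounded, integer-valued and lower semicontinuous, so they are locally constant on a dense open set.
If $\rho_1,\dots,\rho_l$ are constant near $x$, then $l$ sections of $\D^\circ$ that are generic at $x$ remain
generic near~$x$.

\begin{lem}\label{characters}
At every point,
$$
n\ge a_1\ge\dots\ge a_{k-1}\ge0\,,\qquad c=\sum_{j=1}^{k-1}(n-a_j)\ge0\,.
$$
In particular, if $k\ge3$ then $n-a_2\le\lfloor c/(k-2)\rfloor$.
\end{lem}
\begin{proof}
Take a generic family $\xi_1,\dots,\xi_k$. By Lemma~\ref{flanders},
$\widehat\omega_{\xi_2}(K_{\xi_1})\subset\im\widehat\omega_{\xi_1}$; that is, $\omega_{\xi_2}$ vanishes on $K_{\xi_1}$.
So the image of $K_{\xi_1}$ in the $2n$-dimensional symplectic space $\D_x/K_{\xi_2}$ has dimension at most~$n$.
This dimension is $a_1$.

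Next, for $j\le k-2$, let $K=K_{\xi_1}\cap\dots\cap K_{\xi_j}$. The subspaces $K\cap K_{\xi_{j+1}}$ and
$K\cap K_{\xi_{j+2}}$ have codimension $a_j$ in $K$, and their intersection has codimension $a_j+a_{j+1}$.
Hence $a_{j+1}\le a_j$. The formula for $c$ follows from $\rho_k=2n+\sum_j a_j$, and $k-2$ of its terms are at least
$n-a_2$.
\end{proof}

For a $k$-contact manifold $\rho_k=m-k$, so that $c=n(k+1)+k-m$ as in the introduction.
The inequality $c\ge0$ is classical \cite[Chapter II, \S4]{BCG}.

\subsection{Foliations and local sections}

\begin{lem}\label{section}
Let $\pi\colon E\to B$ be a submersion, and let $\F$ be an integrable distribution on $E$ such that
$\F\cap\ker\Tan\pi$ has constant rank. Through every $e\in E$ there passes a local section $\sigma$ of $\pi$ such that
the spaces $\Tan\pi(\F_{\sigma(b)})$ form an integrable distribution $\F_\sigma$ near $\pi(e)$.
If $\F\cap\ker\Tan\pi=\{0\}$, we may also require that $\Tan\sigma(\F_\sigma)=\F$ along~$\sigma$.
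\end{lem}
\begin{proof}
Put $d=\rk\ker\Tan\pi-\rk(\F\cap\ker\Tan\pi)$. There are $d$ local first integrals of $\F$ whose differentials are
independent on $\ker\Tan_e\pi$. Let $\Sigma$ be their common level set through $e$.
Near $e$, the map $\pi|_\Sigma$ is a submersion and $\F$ is tangent to $\Sigma$.
The vertical bundle of $\pi|_\Sigma$ contains $\F\cap\ker\Tan\pi$ and has the same rank, so the two coincide.
Consequently the local first integrals of $\F|_\Sigma$ descend to $B$, and $\F|_\Sigma$ is locally the inverse image
of an integrable distribution on~$B$. Any local section through $e$ with values in $\Sigma$ has the required property.
If $\F\cap\ker\Tan\pi=\{0\}$, then $\pi|_\Sigma$ is a local diffeomorphism, which gives the last assertion.
\end{proof}

The kernels of the Levi forms of a section of $\D^\circ$ need not be integrable, but the section can be chosen so that they are.
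The proof uses the characteristic foliation of $\D^\circ$, which is familiar from the theory of abnormal curves \cite{Hs}.

\begin{lem}\label{kernel}
Suppose that the Engel half-rank equals $n$ near $x$, and let $\xi\in\D^\circ_x$ with $\rk\omega_\xi=2n$.
There is a local section $\lambda$ of $\D^\circ$, with $\lambda(x)=\xi$, such that $K_\lambda$ is an integrable
subdistribution of $\D$ of corank~$2n$.
\end{lem}
\begin{proof}
Let $\eta^\alpha$ be a local frame of $\D^\circ$, and $z_\alpha$ the corresponding fibre coordinates.
On the manifold $\D^\circ$ consider the closed form
$\Omega=\d(z_\alpha\eta^\alpha)=\d z_\alpha\wedge\eta^\alpha+z_\alpha\d\eta^\alpha$.
A vector $(v,\dot z)$ at the point $z$ lies in $\ker\Omega$ if, and only if,
$$
\eta^\alpha(v)=0\,,\qquad z_\alpha\,i(v)\d\eta^\alpha=-\dot z_\alpha\eta^\alpha\,.
$$
Hence the projection $\D^\circ\to M$ maps $\ker\Omega_z$ isomorphically onto $K_z$.
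Since $\rk\omega_z=2n$ for $z$ near $\xi$, the kernel of $\Omega$ has constant rank there, and so it is integrable.
Now apply Lemma~\ref{section}.
\end{proof}

\subsection{Sums of kernels}

Let $3\le l\le k$, and suppose that $\rho_1,\dots,\rho_l$ are constant near a point~$x$.
Choose a generic family of $l$ covectors at $x$, and extend them by Lemma~\ref{kernel} to sections
$\lambda_1,\dots,\lambda_l$. Write $\omega_i$ and $K_i$ for their Levi forms and kernels.
Near $x$, all the intersections of the $K_i$ have constant rank, and hence are integrable. For $i\ne h$, put
$$
C=\bigcap_g K_g\,,\qquad Z_i=\bigcap_{g\ne i}K_g\,,\qquad Z_{ih}=\bigcap_{g\ne i,h}K_g\,,\qquad Z=Z_1+\dots+Z_l\,.
$$
The map $\widehat\omega_i$ vanishes on $Z_h$ for $h\ne i$, and its kernel on $Z_i$ is $C$.
Therefore the sum of the bundles $Z_i/C$ is direct, and
\begin{equation}\label{ranks}
\rk Z_i/C=a_{l-1}\,,\qquad \rk Z_{ih}/C=a_{l-2}+a_{l-1}\,,\qquad \rk Z/C=l\,a_{l-1}\,.
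\end{equation}
Moreover, $Z_i$ and $Z_h$ are contained in the integrable distribution $Z_{ih}$.
Since every local section of $Z$ is a sum of sections of the $Z_i$, we obtain
\begin{equation}\label{brackets}
[Z,Z]\subset\sum_{i<h}Z_{ih}\,.
\end{equation}

Our first construction applies when two consecutive characters coincide.

\begin{prop}\label{equal}
Let $1\le j\le k-2$. Suppose that $\rho_1,\dots,\rho_{j+2}$ are constant near $x$, and that $a_j=a_{j+1}=a$.
Then, near $x$, $\D$ contains an integrable subdistribution of corank $2n-a$.
\end{prop}
\begin{proof}
We use the preceding notation with $l=j+2$.

\textbf{(i)} By \eqref{ranks}, $Z_{ih}=Z_i+Z_h$. So \eqref{brackets} shows that $Z$ is integrable.

\textbf{(ii)} Let $A_i=\widehat\omega_i(Z_i)\subset\D^*$, a subbundle of rank $a$.
Fix $h\ne i$ and, at any point near $x$, restrict all the maps $\widehat\omega_\xi$ to $Z_{ih}$.
These restrictions have rank at most $\rho_{j+1}-\rho_j=a$.
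The restriction of $\widehat\omega_i$ has kernel $Z_h$ and image $A_i$, so its rank is maximal.
Lemma~\ref{flanders} gives
\begin{equation}\label{components}
\widehat\omega_\xi(Z_h)\subset A_i\qquad\text{for every }\xi\,.
\end{equation}
Taking $\xi=\lambda_h$, we see that all the $A_i$ are the same bundle $A$.

Let $Y\subset\D$ be the annihilator of $A$. From $A\subset\im\widehat\omega_i$ we get $K_i\subset Y$ for all $i$,
and in particular $Z\subset Y$. By \eqref{components}, $\omega_\xi(Z,Y)=0$ for every $\xi$; that is,
$[Z,Y]\subset\D$.

\textbf{(iii)} We claim that $[Z,Y]\subset Y$. Let $z$ and $y$ be sections of $Z_h$ and $Y$.
Choose $i\ne h$, and let $z'$ be any section of $Z_i$. We apply $\lambda_i$ to the identity
$$
[z',[z,y]]=[z,[z',y]]-[[z,z'],y]\,.
$$
The first term on the right gives zero, because $z$ is a section of $K_i$ and $[z',y]$ is a section of~$\D$.
The second one gives zero, because $[z,z']$ is a section of $Z$ and $[Z,Y]\subset\D$.
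Hence $\omega_i(z',[z,y])=0$. As $z'$ is arbitrary, $[z,y]$ is annihilated by $A_i=A$, and the claim follows.

\textbf{(iv)} Let $\pi$ be the projection of a neighbourhood of $x$ onto the local leaf space of~$Z$.
By (iii), $Y$ is the inverse image of a distribution $\bar Y$ on that space.
Since $\widehat\omega_1(Z)=A$, the intersection $K_1\cap Z$ has constant rank $\rk Z-a$.
Lemma~\ref{section}, applied to $\F=K_1\subset Y$, yields an integrable subdistribution of $\bar Y$ of rank
$\rk K_1-\rk Z+a$. Its inverse image under $\Tan\pi$ is integrable, is contained in $Y\subset\D$, and has rank
$\rk K_1+a$. Its corank in $\D$ is $2n-a$.
\end{proof}

If no two consecutive characters coincide, this argument does not show that $Z$ is integrable.
However, $Z$ is isotropic in a larger subdistribution of $\D$, whose Engel half-rank can be controlled.

\begin{prop}\label{three}
Let $k\ge3$. Near every point of a dense open subset of $M$, the distribution $\D$ contains an integrable
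subdistribution of corank at most $2n+4a_1-5a_2$.
\end{prop}
\begin{proof}
It suffices to find such a subdistribution somewhere inside any given nonempty open set.
We shrink this set so that the $\rho_j$ are constant, and use the preceding notation with $l=3$.
The bundles $Z_{ih}$ are now $K_1,K_2,K_3$. Put $Y=K_1+K_2+K_3\subset\D$.
After shrinking again, $Y$ has constant rank and constant Engel half-rank.

By \eqref{ranks}, $K_i/C$ has rank $a_1+a_2$. It contains the sum of the two bundles $Z_h/C$ with $h\ne i$,
which has rank $2a_2$. Therefore
$$
d:=\rk Y-\rk Z\le3(a_1-a_2)\,.
$$
By \eqref{brackets}, $[Z,Z]\subset Y$. So every Levi form \emph{of the distribution $Y$} vanishes on a subspace of
codimension $d$, and thus has rank at most $2d$.
Lemma~\ref{kernel}, applied to $Y$, gives an integrable subdistribution of $Y$ of rank at least
$$
\rk Y-2d=\rk Z-d\ \ge\ \rk C+6a_2-3a_1\,.
$$
The result follows from $\rk\D=\rk C+2n+a_1+a_2$.
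\end{proof}

\section{Darboux theorems for $k$-contact manifolds}\label{darboux}

The link with the previous section is the following lemma.
When $m=\nu(k+1)+k$ it gives the normal form of \cite[Theorem 3.10]{GGMRR}.

\begin{lem}\label{chart}
A $k$-contact manifold has a Darboux chart of order $\nu$ around a point if, and only if, $\DC$ contains an
integrable subdistribution of corank $\nu$ near that point.
\end{lem}
\begin{proof}
In a Darboux chart, the vector fields $\partial/\partial y^b$ span such a subdistribution.

Conversely, let $\F\subset\DC$ be integrable of corank $\nu$. Take adapted coordinates \eqref{adapted}, and let
$\pi(x,s)=x$. Since $\F\cap\DR=\{0\}$, Lemma~\ref{section} provides a section $\sigma(x)=(x,g(x))$ and an integrable
distribution $\F_\sigma$, of codimension $\nu$ in the $x$-space, on which the forms
$\sigma^*\eta^\alpha=\d g^\alpha-\theta^\alpha$ vanish.
Choose coordinates $(q^i,y^b)$ on the $x$-space with $\F_\sigma=\langle\partial/\partial y^b\rangle$.
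Then $\theta^\alpha-\d g^\alpha=p^\alpha_i(q,y)\,\d q^i$, and
$\eta^\alpha=\d(s^\alpha-g^\alpha)-p^\alpha_i\,\d q^i$.
\end{proof}

We do not claim that the chart is adapted to the given $\F$. This can fail for $k=1$, as observed in \cite{LRS}.

\subsection{The optimal range of dimensions}

\begin{thm}[Darboux theorem]\label{main}
Let $(M,\eta^\alpha)$ be a $k$-contact manifold of dimension $m$, and let $n\ge1$ be such that
\begin{equation}\label{engel}
(\lambda_\alpha\d\eta^\alpha)^{n+1}=0\qquad\text{for every }\lambda\in\R^k\,.
\end{equation}
Then $m\le n(k+1)+k$. If
$$
m\ \ge\ n(k+1)+3\,,
$$
the following statements hold.
\begin{enumerate}[(i)]
\item Around every point of $M$ there is a Darboux chart of order $n$.
\item Each $\DC_x$ contains exactly one isotropic subspace $\V_x$ of codimension $n$. These subspaces form an
integrable distribution $\V$, and $\V=\langle\partial/\partial y^b\rangle$ in every Darboux chart of order~$n$.
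\item Two Darboux charts of order $n$ are locally related by a point transformation
$$
\bar q=\varphi(q)\,,\qquad \bar s^\alpha=s^\alpha+g^\alpha(q)\,,\qquad
\bar p^\alpha_i\,\d\bar q^i=p^\alpha_i\,\d q^i+\d g^\alpha\,.
$$
\end{enumerate}
\end{thm}
\begin{proof}
Condition \eqref{engel} means that $n(x)\le n$ for all $x$. By Lemma~\ref{characters},
$$
m-k=\rho_k(x)\le(k+1)\,n(x)\le(k+1)n\,.
$$
Suppose now that $m\ge n(k+1)+3$. Then $k\ge3$, and $m-k>(k+1)(n-1)$, so that $n(x)=n$ everywhere.
The defect is $c=n(k+1)+k-m\le k-3$, and Lemma~\ref{characters} gives $a_1=a_2=n$ at every point.
In particular $\rho_1=2n$, $\rho_2=3n$ and $\rho_3=4n$ are constant on~$M$.

(i) Proposition~\ref{equal}, with $j=1$ and $a=n$, gives an integrable subdistribution of corank $n$ near every point.
We conclude by Lemma~\ref{chart}.

(ii) Let $L\subset\DC_x$ be isotropic of codimension $n$. If $\omega_\xi$ has rank $2n$, then $L$ is maximal among
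the subspaces on which $\omega_\xi$ vanishes, and hence $K_\xi\subset L$.
So $L$ contains the space $Z_x$ associated with a fixed generic triple.
By \eqref{ranks}, $Z_x$ has codimension $\rho_3-3n=n$, whence $L=Z_x$. This proves uniqueness.
The other assertions follow, since $\langle\partial/\partial y^b\rangle$ is isotropic of corank~$n$.

(iii) In any Darboux chart $\DR=\langle\partial/\partial s^\alpha\rangle$.
By (ii), both the $\d q^i$ and the $\d\bar q^i$ span the annihilator of $\V\oplus\DR$, and the forms
$\d(\bar s^\alpha-s^\alpha)$ belong to it. This gives the first two relations, and the third one is the equality of
the two expressions of~$\eta^\alpha$.
\end{proof}

A polarization of a manifold of dimension $n(k+1)+k$ is isotropic of corank $n$, and so it implies \eqref{engel}.
Thus, for $k\ge3$, the theorem of \cite{GGMRR} is the case $c=0$ of Theorem~\ref{main}.
The counterexamples of Section~\ref{ex-threshold} lead to a complete answer.

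\begin{thm}[Optimality]\label{optimal}
Let $k\ge2$, $n\ge1$ and $2n+k\le m\le n(k+1)+k$; these are all the possible dimensions of a $k$-contact manifold
of Engel half-rank $n$. The following are equivalent:
\begin{enumerate}[(i)]
\item every $k$-contact manifold of dimension $m$ and Engel half-rank $n$ has a Darboux chart of order $n$ around each
of its points;
\item $m\ge n(k+1)+3$, or $m=k+2$.
\end{enumerate}
\end{thm}
\begin{proof}
If $m=k+2$, then $n=1$ and $\DC$ has rank 2, so Lemma~\ref{chart} applies to any local line subbundle of~$\DC$.
If $m\ge n(k+1)+3$, we use Theorem~\ref{main}.
Section~\ref{ex-threshold} contains a counterexample for each of the remaining values of~$m$.
\end{proof}

\begin{obs}
By Remark~\ref{immersion}, the manifolds of Theorem~\ref{main} are locally of the form $S\times\R^k$, where
$S\subset\oplus^k\Tan^*\R^n$ is a submanifold of codimension $c\le k-3$ that projects submersively to $\R^n$.
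Conversely, every such $S$ defines a $k$-contact manifold satisfying \eqref{engel}.
Indeed, let $v\in\Tan S$ lie in the kernel of all the induced 2-forms, and let $u$ be its projection to $\R^n$.
The vertical vectors tangent to $S$ form a subspace of codimension $c<k$ in the fibre, and they satisfy the $k$ equations
$\dot p^\alpha_iu^i=0$. Hence $u=0$. Then $v$ is vertical, and $v=0$ because $\Tan S$ projects onto $\Tan\R^n$.
So, by Theorem~\ref{main}(iii), the local classification of these $k$-contact manifolds is exactly that of the
submanifolds $S$ under point transformations.
\end{obs}

The same proof extends Bryant's normal form theorem.

\begin{thm}[Pfaffian systems]\label{pfaffian}
Let $\D$ be a distribution of corank $k$ on a manifold $M$ of dimension $m$, with no nonzero Cauchy characteristics and with
Engel half-rank at most $n$ everywhere, $n\ge1$. If $m\ge n(k+1)+3$, then a neighbourhood of any point embeds in
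$J^1(\R^n,\R^k)$ as a submanifold of codimension at most $k-3$, which projects submersively to $\R^n\times\R^k$,
and on which the contact system induces~$\D$.
\end{thm}
\begin{proof}
In the proof of Theorem~\ref{main}, the construction of an integrable subdistribution of corank $n$ uses only the
equality $\rho_k=m-k$, which holds here. The differentials of $n+k$ independent first integrals of this subdistribution
span a codistribution containing~$\D^\circ$. Labelling them suitably as $q^i,s^\alpha$, we obtain a local frame
$\d s^\alpha-p^\alpha_i\,\d q^i$ of $\D^\circ$. A vector annihilated by all the $\d q^i$, $\d s^\alpha$ and
$\d p^\alpha_i$ is a Cauchy characteristic, so $(q^i,s^\alpha,p^\alpha_i)$ is an immersion.
\end{proof}

The case of codimension zero is due to Bryant \cite{Br,BCG}.
The case $n=1$ also follows from his work, as explained in \cite[\S2]{PR}.

\subsection{Arbitrary dimensions}

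The Engel half-rank is locally constant on a dense open set. Since the next statement concerns such a set, we may
suppose that the half-rank is constant.

\begin{thm}[Darboux theorem in arbitrary dimension]\label{all}
Let $k\ge3$, and let $(M,\eta^\alpha)$ be a $k$-contact manifold of dimension $m$ and Engel half-rank $n$.
Put $c=n(k+1)+k-m$. Around every point of a dense open subset of $M$ there is a Darboux chart whose order $\nu$
satisfies:
\begin{enumerate}[(i)]
\item $\displaystyle\nu\le\min\Big\{2n,\ n+5\Big\lfloor\frac{c}{k-2}\Big\rfloor\Big\}$;
\item $\nu<n+f$ for every integer $f\ge1$ such that $\displaystyle c<(k-2)f-\binom f2$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{chart}, it is enough to find integrable subdistributions of $\DC$ whose coranks obey each of these bounds.
We then use the one of smallest corank.

(i) Lemma~\ref{kernel} gives corank $2n$. By Proposition~\ref{three} and Lemma~\ref{characters}, on a dense open set we also
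obtain corank at most
$$
2n+4a_1-5a_2\ \le\ n+5(n-a_2)\ \le\ n+5\lfloor c/(k-2)\rfloor\,.
$$

(ii) Consider a point near which all the $\rho_j$ are constant, and put $d_j=n-a_j$.
The sequence $d_1,\dots,d_{k-1}$ is nonnegative and nondecreasing, with sum~$c$.
If $d_j=d_{j+1}<f$ for some $j$, then Proposition~\ref{equal} gives corank $n+d_j<n+f$.
Otherwise the sequence increases strictly as long as it is smaller than $f$, so that $d_j\ge\min\{j-1,f\}$ for all~$j$.
But then
$$
c\ \ge\ (k-1)f-(1+2+\dots+f)=(k-2)f-\binom f2\,,
$$
against the hypothesis.
\end{proof}

For any distribution of corank $k\ge3$, the same proof gives integrable subdistributions with these bounds on the
corank, where $c=(k+1)n-\rho_k$.

\section{Examples}\label{examples}

Let $\omega^\alpha=-\d\theta^\alpha$, $1\le\alpha\le k$, be closed 2-forms on $P=\R^r$ with
$\bigcap_\alpha\ker\omega^\alpha=\{0\}$. The forms $\eta^\alpha=\d s^\alpha-\theta^\alpha$ define a $k$-contact
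structure on $P\times\R^k$, of dimension $m=r+k$.
In a Darboux chart of order $\nu$, the distribution $\bigcap_i\ker\d q^i$ contains $\DR$, and the $\d\eta^\alpha$ vanish on it.
So it descends to a foliation of codimension $\nu$ of an open subset of $P$, on which all the $\omega^\alpha$ vanish.
We call such a foliation isotropic.

We shall use three building blocks, in which the forms that are not listed are zero:
\begin{itemize}
\item $E_d=\R^{1+d}$, for $1\le d\le k$, with $\omega^\alpha=\d q\wedge\d p^\alpha$ for $\alpha\le d$;
\item $T=\R^3$, for $k\ge2$, with $\omega^1=\d x\wedge\vartheta$ and $\omega^2=\d y\wedge\vartheta$, where
$\vartheta=\d z-y\,\d x$;
\item $B=\R^3$, for $k\ge3$, with $\omega^1=\d x^2\wedge\d x^3$, $\omega^2=\d x^3\wedge\d x^1$ and
$\omega^3=\d x^1\wedge\d x^2$.
\end{itemize}
All these forms are closed, and every block has Engel half-rank~1.
On a product we take, for each $\alpha$, the sum of the forms $\omega^\alpha$ of the factors.
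A product of $n$ blocks has Engel half-rank $n$.

\subsection{Below the threshold}\label{ex-threshold}

Let $k\ge2$ and $P=T\times E_{d_1}\times\dots\times E_{d_{n-1}}$. As the $d_i$ vary, $m$ takes all the values with
$$
2n+k+1\le m\le n(k+1)+2\,.
$$
The forms $\omega^1$ and $\omega^1+\omega^2$ have rank $2n$, so an isotropic foliation of codimension $n$ must contain
their kernels. In the factor $T$ these kernels span the contact distribution $\ker\vartheta$.
Being involutive, the foliation contains all the directions tangent to~$T$.
This is impossible, since $\omega^1$ does not vanish on~$T$. Hence there is no Darboux chart of order $n$ around any point.

It remains to consider $m=2n+k$ with $n\ge2$. On $P=\R^{2n}$ let $\omega^1$ be the standard symplectic form, let
$$
\omega^2=\sum_{i<j}x^ix^j\,\d x^i\wedge\d x^j\,,
$$
and let the other forms be zero. Suppose that $\F$ is an isotropic foliation defined near the origin, and fix $x\in P$.
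The form $\omega^2_x=t^{-2}\omega^2_{tx}$ vanishes on $\F_{tx}$ for small $t\ne0$, and hence on $\F_0$.
Since the forms $\omega^2_x$ span $\Lambda^2(\R^{2n})^*$, we get $\rk\F\le1<n$.
So there is no Darboux chart of order $n$ around the points over the origin. This completes the proof of Theorem~\ref{optimal}.

\subsection{Lower bounds for the order}\label{ex-lower}

Let $k\ge3$, $1\le f\le n$ and $P=B^f\times E_{d_1}\times\dots\times E_{d_{n-f}}$. As the $d_i$ vary, the defect takes all
the values with
\begin{equation}\label{range}
(k-2)f\le c\le(k-1)n-f\,.
\end{equation}
Here the forms have constant coefficients. Let $L\subset P$ be a linear subspace on which all of them vanish.
Let $X$ be the span of the $p$-directions, and let $j$ be the dimension of the projection of $L$ to the $q$-space.
The elements of $L$ with vanishing $q$-components project onto an isotropic subspace $L'\subset B^f$, with kernel $L\cap X$.
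The relation $\omega^1(L,L\cap X)=0$ imposes $j$ independent linear conditions on~$X$.
Therefore $\dim L\le j+\dim L'+(\dim X-j)$; that is,
\begin{equation}\label{codim}
\codim L\ \ge\ n+2f-\dim L'\,.
\end{equation}

Now $B^f=W_1\oplus W_2\oplus W_3$, where $W_\alpha=\ker\omega^\alpha$ has dimension $f$.
The image of $L'$ in the symplectic space $B^f/W_\alpha$ is isotropic, so that $\dim L'-\dim(L'\cap W_\alpha)\le f$.
Adding these three inequalities, we obtain $2\dim L'\le3f$.
By \eqref{codim}, every Darboux chart has order at least $n+f/2$.
For $k-2\le c\le(k-2)n$ we can take $f=\lfloor c/(k-2)\rfloor$.
So, in this range, the term $5\lfloor c/(k-2)\rfloor$ of Theorem~\ref{all}(i) cannot be replaced by anything smaller than
$\frac12\lfloor c/(k-2)\rfloor$.

If $k\ge3f$ we can do better, by assigning the three forms of the $i$-th copy of $B$ to the indices
$\alpha=3i-2,3i-1,3i$. The Engel half-rank, \eqref{range} and \eqref{codim} are unchanged.
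Now $L'$ projects to an isotropic subspace of each copy of $B$, and such a subspace has dimension at most~1.
Hence $\dim L'\le f$, and every Darboux chart has order at least $n+f$.
Together with Theorem~\ref{all}(ii), this gives:

\begin{cor}\label{window}
Let $1\le f\le n$ and $k\ge3f$. The smallest defect of a $k$-contact manifold of Engel half-rank $n$ that has no
Darboux chart of order less than $n+f$ lies between $(k-2)f-\binom f2$ and $(k-2)f$.
\end{cor}

\subsection{The constant cannot be equal to one}\label{ex-ekr}

Let $k=7$ and $P=\Lambda^3\R^7$, with the constant forms
$$
\omega^\alpha(u,v)=e_\alpha\wedge u\wedge v\in\Lambda^7\R^7\simeq\R\,,
$$
where $e_1,\dots,e_7$ is the standard basis. They are skew-symmetric and have no common kernel.
For $\lambda\ne0$, the kernel of $\lambda_\alpha\omega^\alpha$ is $\{u\mid\lambda\wedge u=0\}$, which has dimension 15.
Since $\dim P=35$, we have $n=10$ and $c=45$.

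A subspace $L$ on which all the $\omega^\alpha$ vanish satisfies $L\wedge L=0$.
Scott and Wilmer \cite[Theorem 2.3]{SW} proved that, for $d\le N/2$, a subspace $L\subset\Lambda^d\R^N$ with
$L\wedge L=0$ has dimension at most $\binom{N-1}{d-1}$. In our case $\dim L\le15$.
Thus every Darboux chart has order at least 20, whereas $n+\lfloor c/(k-2)\rfloor=19$.

\section{Conclusions and outlook}

We have determined the dimensions in which the pointwise condition \eqref{engel} implies the $k$-contact Darboux theorem.
For $k\ge2$, and leaving aside contact distributions of rank two, they are those with $\dim M\ge n(k+1)+3$.
In this range the polarization is a consequence of the structure, and the Darboux charts are unique up to point
transformations. The corresponding statement for Pfaffian systems extends Bryant's theorem from the jet space to its
submanifolds of codimension at most $k-3$ that project submersively to $\R^n\times\R^k$.

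In lower dimensions our results are sharp only up to constants.
The best absolute constant that can replace 5 in Theorem~\ref{all}(i) lies between $10/9$ and 5, by Section~\ref{ex-ekr}.
We do not know its value, nor whether the error term $\binom f2$ in Corollary~\ref{window} can be made linear in~$f$.
Moreover, Theorem~\ref{all} is proved on a dense open set, and the behaviour at the remaining points is left open.

\end{document}
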